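\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}[1]{\overline{M}_{#1}}
\newcommand{\RM}[1]{\R\overline{M}_{#1}}
\newcommand{\Db}[1]{\overline{D}_{#1}}
\newcommand{\RD}[1]{\R\overline{D}_{#1}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Stiefel--Whitney classes of real moduli spaces]
{On the Stiefel--Whitney classes of moduli of pointed real curves of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

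\begin{abstract}
We express every Stiefel--Whitney class of the moduli space $\RM{(2k,l)}$ of
pointed real curves of genus zero as an explicit sum of closed strata, and we
determine exactly which of these classes vanish. This gives the maximal number
of independent vector fields on $\RM{(2k,l)}$. We also show that $\RM{(2k,l)}$
is a boundary if and only if $2k+l-2\in\{2,4,8,\dots\}$, and that in all other
positive dimensions it is a polynomial generator of the unoriented cobordism
ring.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\M{n}$ of stable $n$-pointed curves of genus zero has a real
structure for each involution of the set of labels. If the involution has $k$
orbits of length two and $l$ fixed labels, the real part $\RM{(2k,l)}$ is a
closed manifold of dimension $n-3$, where $n=2k+l$. It parameterizes real curves
with $k$ pairs of conjugate labeled points and $l$ real ones.

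Ceyhan \cite[Theorem 5.7]{ce} described the first Stiefel--Whitney class of
$\RM{(2k,l)}$ in terms of the strata, and showed that it vanishes exactly when
$l=0$ or $n\le4$. Amburg and Kreines \cite{ak} gave a simpler cycle for $k=0$.
The first class has also been computed for spaces of real stable maps by Puignau
\cite{pu}, and for curves of any genus with conjugate labeled points by
Georgieva and Zinger \cite{gz}. The cohomology rings for $k=0$ and for $l=0$ are
studied in \cite{ehkr} and \cite{cgz}. On the complex side, Bini \cite{bi}
computed the Chern classes of moduli spaces of curves with rational
coefficients, and Ellis-Bloor \cite{eb1,eb2} recently found recursions for the
complex cobordism classes of the spaces $\M{n}$.

Our purpose is to pass from the first Stiefel--Whitney class to all of them, for
all $k$ and $l$. We first give a combinatorial rule which writes each $w_i$ as a
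sum of closed strata (Theorem \ref{thm_cycle}). Secondly, we evaluate $w_i$ on
every closed stratum, and prove that for $0\le i\le n-3$ it is non-zero with
exactly four kinds of exceptions (Theorem \ref{thm_vanish}): $w_{n-3}$ for even
$n$; $w_{n-4}$ for $n\equiv2 \pmod 4$; $w_1$ for $l=0$; and $w_{n-5}$ for $l=0$
and $n\equiv2\pmod4$. The resulting bound on the number of independent vector
fields is always attained (Corollary \ref{cor_span}). Thirdly, we prove that
$\RM{(2k,l)}$, for $n\ge4$, bounds when $n-2$ is a power of two and is
indecomposable in the unoriented cobordism ring otherwise (Theorem
\ref{thm_cob}). Hence these moduli spaces supply a complete set of polynomial
generators of that ring.

Instead of comparing orientations of adjacent cells, we work with the
logarithmic cotangent bundle. The passage from this bundle to the tangent bundle
by a sum over strata is standard \cite{al,gp}, as is the passage from Chern
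classes to Stiefel--Whitney classes \cite{bh}. The main step is a closed
expansion of its total Chern class into strata which is compatible with the real
structures. This class is a sum of products of the so-called $\omega$-classes;
individual products of that kind were expanded into strata by Gillespie, Griffin
and Levinson \cite{ggl}.

The plan is the following. Section \ref{sec_complex} recalls the strata of
$\M{n}$ and proves the expansion in the complex case. Section \ref{sec_real}
collects what we need about real strata. The cycles representing the
Stiefel--Whitney classes are constructed in Section \ref{sec_sw}. In Section
\ref{sec_vanish} we decide which classes vanish, and in Section \ref{sec_cob} we
treat the cobordism class.

All curves have genus zero. The cohomology of real parts is taken with
coefficients in $\Z/2$, and a closed submanifold is identified with its
Poincar\'e dual class.

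\section{Strata and logarithmic forms on $\M{n}$}
\label{sec_complex}

The facts in \ref{sec_trees} and \ref{sec_log} are standard; see
\cite{acg,ke,kn}.

\subsection{Trees, strata and cotangent lines}
\label{sec_trees}

Let $I$ be a set of $n\ge3$ labels, and let $\M{I}\cong\M{n}$ be the moduli
space of stable $I$-pointed curves. An \emph{$I$-tree} $\gamma$ is a tree with
set of tails $I$ whose vertices have valency at least three. We write $V_\gamma$
and $E_\gamma$ for its vertices and edges, $F_\gamma(v)$ for the flags at a
vertex $v$, and $|v|=|F_\gamma(v)|$. We write $\gamma\le\tau$ if $\tau$ is
obtained from $\gamma$ by contracting a set of edges. In this case the part of
$\gamma$ which is contracted to $v\in V_\tau$ is an $F_\tau(v)$-tree, denoted by
$\gamma_v$.

The boundary of $\M{I}$ is a divisor with simple normal crossings. Its
components are the divisors $D_S=D_{I\setminus S}$, where $S\subset I$ and
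$2\le|S|\le n-2$; sums involving $D_S$ are restricted to such $S$. The divisors
$D_S$ and $D_T$ are disjoint if $S\cap T$, $S\setminus T$, $T\setminus S$ and
$I\setminus(S\cup T)$ are all non-empty. The divisors given by the edges of
$\gamma$ intersect transversally in the closed stratum
\[
\iota_\gamma:\ \Db{\gamma}\cong\prod_{v\in V_\gamma}\M{F_\gamma(v)}
\hookrightarrow\M{I}.
\]

Let $L_a$ be the cotangent line bundle at the label $a$, and $\psi_a=c_1(L_a)$.
The bundle $L_a$ is trivial on $D_{\{a,b\}}$, and $\int\psi_a^{n-3}=1$. The
normal bundle of $\Db{\gamma}$ is
\begin{equation}\label{eq_normal}
\bigoplus_{\{f,f'\}\in E_\gamma}L_f^{-1}\otimes L_{f'}^{-1}.
\end{equation}
For any two-element subset $P\subset I\setminus\{a\}$,
\begin{equation}\label{eq_psi}
\psi_a=\sum_{a\in S,\ S\cap P=\emptyset}D_S .
\end{equation}

The forgetful morphism $\pi:\M{I\cup a}\to\M{I}$ is the universal curve. One has
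$L_b=\pi^*L_b(D_{\{a,b\}})$ for $b\in I$, and, as cycles,
\begin{equation}\label{eq_pull}
\pi^*\Db{\gamma}=\sum_{\gamma'}\Db{\gamma'},
\end{equation}
where $\gamma'$ runs over the trees obtained by attaching the tail $a$ to a
vertex of $\gamma$.

\subsection{The logarithmic cotangent bundle}
\label{sec_log}

Let $\cE_I$ be the bundle of one-forms on $\M{I}$ with logarithmic poles along
the boundary. The residue sequence
$0\to\Omega^1\to\cE_I\to\bigoplus_D\cO_D\to0$, where $D$ runs over the boundary
divisors, gives the following identity in $K$-theory:
\begin{equation}\label{eq_res}
[\Omega^1]=[\cE_I]+\Big[\bigoplus_D\cO(-D)\Big]-\Big[\bigoplus_D\cO\Big].
\end{equation}
We also have the exact sequences
\begin{gather}
0\to\bigoplus_{v\in V_\gamma}\cE_{F_\gamma(v)}\to\iota_\gamma^*\cE_I
\to\cO^{E_\gamma}\to0, \label{eq_restr}\\
0\to\pi^*\cE_I\to\cE_{I\cup a}\to L_a\to0. \label{eq_forget}
\end{gather}
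In the second one, $L_a$ appears as the relative dualizing sheaf of $\pi$
twisted by the sections.

\subsection{An expansion over partitions}
\label{sec_part}

Fix a two-element subset $P\subset I$, and let $\lambda$ be a partition of
$I\setminus P$. Call a block \emph{large} if it has at least two elements. Let
$\gamma(\lambda)$ be the following $I$-tree. It has a \emph{central} vertex,
which carries $P$ and the one-element blocks. For each large block $B$ it has a
vertex with tails $B$, joined to the central vertex by an edge. We denote the
set of flags of this vertex by $B^*=B\cup\{*\}$. Put
\[
m_\lambda=\prod_{B\text{ large}}(|B|-1),\qquad
X_\lambda=\iota_{\gamma(\lambda)*}
\Big(1\times\prod_{B\text{ large}}c(\cE_{B^*})\Big),
\]
where the factor $1$ belongs to the central vertex.

\begin{lem}\label{lem_cpart}
In $H^*(\M{I};\Z)$ we have $c(\cE_I)=\sum_\lambda m_\lambda X_\lambda$.
\end{lem}

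\begin{proof}
Both sides equal $1$ when $|I|=3$. Assume the statement for all sets of at most
$|I|$ labels, and add a label $a$. By \eqref{eq_forget},
\[
c(\cE_{I\cup a})=\sum_\lambda m_\lambda\,(1+\psi_a)\,\pi^*X_\lambda .
\]
By the induction hypothesis each $c(\cE_{B^*})$ is a combination of strata.
Hence, by \eqref{eq_pull}, we obtain $\pi^*X_\lambda$ by attaching $a$ to a
vertex of $\gamma(\lambda)$ in all possible ways and pulling back the factor at
that vertex. There are three kinds of terms.

(a) The tail $a$ is attached to the vertex of a large block $B$. We have
$(1+\psi_a)\pi^*c(\cE_{B^*})=c(\cE_{(B\cup a)^*})$. This gives the class of the
partition in which $B$ is replaced by $B\cup a$, with weight $|B|-1$ for that
block.

(b) The tail $a$ is attached to the central vertex, and we take the summand $1$
of $1+\psi_a$. This gives the partitions having $\{a\}$ as a block, with their
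correct coefficients.

(c) The tail $a$ is attached to the central vertex, and we take the summand
$\psi_a$. Apply \eqref{eq_psi} on the central factor, with the pair $P$. In each
resulting term, $a$ and a non-empty set of blocks of $\lambda$ have moved to a
new vertex adjacent to the central one. Fix the union $B$ of these blocks, fix
the other blocks, and sum over all partitions of $B$. By the induction
hypothesis for the set $B\cup\{a,*\}$ and the pair $\{a,*\}$, the sum is
$c(\cE_{(B\cup a)^*})$. Thus we obtain the block $B\cup a$ with weight $1$.

By (a) and (c), a block $B\cup a$ with $B\neq\emptyset$ has total weight $|B|$,
as required.
\end{proof}

\section{Real strata and their classes}
\label{sec_real}

\subsection{Classes of real cycles}
\label{sec_cycles}

Let $X$ be a smooth projective variety over $\R$ with real part $\R X$. The
Borel--Haefliger map $\cl:CH^*(X)\to H^*(\R X)$ is a ring homomorphism which
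commutes with pull-backs and push-forwards \cite{bh,hwxz}. It sends a smooth
real subvariety $Z$ to $[\R Z]$, and a sum of two conjugate complex cycles to
zero. For a vector bundle $E$ defined over $\R$, with real part $\R E$, it sends
$c_i(E)$ to $w_i(\R E)$.

We use two consequences. First, for a real zero-cycle $z$,
\begin{equation}\label{eq_deg}
\int_{\R X}\cl(z)\equiv\deg z\pmod 2.
\end{equation}
Secondly, let $E$ be a bundle on the complex variety and let $E'$ be its
conjugate under the real structure. Then $E\oplus E'$ is defined over $\R$, and
its real part is $E|_{\R X}$. Its total Stiefel--Whitney class is therefore
$c(E)|_{\R X}$ modulo $2$. For a complex line bundle $L$ we write
$e(L)\in H^2(\R X)$ for $c_1(L)|_{\R X}$ modulo $2$.

\subsection{Invariant trees}

Let $\sigma:a\mapsto\bar a$ be an involution of $I$ with $k$ orbits of length
two and $l$ fixed labels. The fixed labels are called \emph{real}. Complex
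conjugation followed by relabeling by $\sigma$ is a real structure $c_\sigma$ on
$\M{I}$. Its real part is $\RM{I}=\RM{(2k,l)}$; see \cite{ce}.

A tree is \emph{invariant} if it is unchanged by the relabeling. Then $\sigma$
acts on its vertices and flags, and we call the fixed ones real. The real part
of the stratum of an invariant tree is
\begin{equation}\label{eq_rstratum}
\RD{\gamma}\cong\prod_{v=\bar v}\RM{F_\gamma(v)}\times
\prod_{\{v,\bar v\},\ v\neq\bar v}\M{F_\gamma(v)} .
\end{equation}
It is a closed submanifold of codimension $|E_\gamma|$, and we denote its
inclusion again by $\iota_\gamma$. To each orbit of boundary divisors we attach
the class
\[
\delta_S=\begin{cases}
[\R D_S]\in H^1(\RM{I}) & \text{if } D_S=D_{\bar S},\\
[\R(D_S\cap D_{\bar S})]=e(\cO(D_S))\in H^2(\RM{I}) & \text{if } D_S\neq D_{\bar S}.
\end{cases}
\]
The two expressions in the second line agree, since both are the image of
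$c_2(\cO(D_S)\oplus\cO(D_{\bar S}))$ under $\cl$.

\begin{lem}\label{lem_psi}
Let $P\subset I$ be an invariant two-element subset, and let $a\notin P$. In the
following sums, $a\in S$ and $S\cap P=\emptyset$.

(i) If $a=\bar a$, then $w_1(\R L_a)=\sum_{S=\bar S}\delta_S$.

(ii) If $a\neq\bar a$, then $e(L_a)=\sum_{S\cap\bar S=\emptyset}\delta_S$.
\end{lem}

\begin{proof}
(i) Both sides of \eqref{eq_psi} are defined over $\R$, so the identity holds
over $\R$ by Hilbert's Theorem 90. The terms with $S\neq\bar S$ come in
conjugate pairs, and $\cl$ annihilates them.

(ii) Restrict \eqref{eq_psi} to $H^2(\RM{I})$. The terms with $\bar a\in S$ add
up to the pull-back of a point of $\M{P\cup\{a,\bar a\}}$. The real part of that
space is a circle, so their sum restricts to zero. If $\bar a\notin S$ and
$S\cap\bar S\neq\emptyset$, then $D_S$ and $D_{\bar S}$ are disjoint and
$\delta_S=0$.
\end{proof}

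\subsection{The first cohomology group}

The next lemma is needed only in Section \ref{sec_vanish}. For $k=0$ it is
contained in \cite[Theorem 5.6]{ehkr}.

\begin{lem}\label{lem_h1}
If $l\ge1$, then $\RM{I}$ is connected, and $H^1(\RM{I})$ is spanned by the
classes $\delta_S$ with $S=\bar S$.
\end{lem}

\begin{proof}
Choose a real label $r$ and put $J=I\setminus\{r\}$. Let $x_S=D_S$ for
$S\subsetneq J$ with $|S|\ge2$, and let $x_J=-\psi_r$. By \cite{yu,fy},
$H^*(\M{I};\Z)$ has a basis consisting of the monomials
$\prod_{S\in\mathcal N}x_S^{n_S}$, where any two members of $\mathcal N$ are
nested or disjoint and
\[
1\le n_S<|S|-1-\sum_T(|T|-1).
\]
Here $T$ runs over the maximal members of $\mathcal N$ properly contained in
$S$. The involution $c=c_\sigma^*$ permutes the resulting basis of
$H^*(\M{I};\Z/2)$. So the invariant monomials form a basis of
$W=\ker(1+c)/\operatorname{im}(1+c)$. The operator $1+c$ is self-adjoint for the
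Poincar\'e pairing, and hence this pairing is non-degenerate on $W$.

An invariant monomial is, up to sign, a product of the real cycle classes
$\psi_r$, $D_S$ with $S=\bar S$, and $D_S\cap D_{\bar S}$ with $S\ne\bar S$.
Apply $\cl$ to these products. By \eqref{eq_deg}, the classes obtained have the
same Gram matrix modulo $2$ as the monomials. They are therefore linearly
independent. The Borel--Swan inequality $\dim H^*(\RM{I})\le\dim W$ (see
\cite{dk}) shows that they form a basis. It remains to look at degrees $0$ and
$1$, and to apply Lemma \ref{lem_psi}(i) to $w_1(\R L_r)$.
\end{proof}

\section{The Stiefel--Whitney classes of $\RM{(2k,l)}$}
\label{sec_sw}

In this section we write the total Stiefel--Whitney class as a sum of closed
strata. Put $\Lambda_I=w(\R\cE_I)$. For a vertex $v$ of an invariant tree
$\tau$, we define a class $\Lambda_v$ on the corresponding factor of
\eqref{eq_rstratum}. It is $\Lambda_{F_\tau(v)}$ if $v$ is real, and
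$c(\cE_{F_\tau(v)})$ modulo $2$ otherwise.

\subsection{Reduction to the logarithmic bundle}

\begin{lem}\label{lem_sum}
We have
\[
w(\RM{I})=\sum_{\tau}\iota_{\tau*}\Big(\prod_{v\in V_\tau/\sigma}\Lambda_v\Big),
\]
where $\tau$ runs over all invariant $I$-trees.
\end{lem}

\begin{proof}
The identity \eqref{eq_res} holds over $\R$, and its last bundle has trivial
real part. Thus $w(\RM{I})=\Lambda_I\prod(1+\delta_S)$, with one factor for each
orbit of boundary divisors. By transversality,
$\prod(1+\delta_S)=\sum_\tau[\RD{\tau}]$. By \eqref{eq_restr},
$\iota_\tau^*\Lambda_I=\prod_v\Lambda_v$. Now use the projection formula.
\end{proof}

\begin{lem}\label{lem_forget}
Let $J$ be obtained from $I$ by adding an orbit $\{a,\bar a\}$, and let
$\pi:\RM{J}\to\RM{I}$ be the forgetful map. Then
$\Lambda_J=\rho\cdot\pi^*\Lambda_I$, where
\[
\rho=\begin{cases}
1+w_1(\R L_a)&\text{if } a=\bar a,\\
1+\delta_{\{a,\bar a\}}+e(L_a)&\text{if } a\neq\bar a.
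\end{cases}
\]
\end{lem}

\begin{proof}
The first case follows from \eqref{eq_forget}. In the second case, put
$D=D_{\{a,\bar a\}}$, and consider the bundle $\cF=\cE_J/\pi^*\cE_I$ of rank
two. The two surjections from $\cE_J$ to $L_a$ and $L_{\bar a}$ given by
\eqref{eq_forget} are conjugate, and they vanish on $\pi^*\cE_I$. They define a
real homomorphism $\phi:\cF\to L_a\oplus L_{\bar a}$.

The kernel of the surjection $\cF\to L_{\bar a}$ is the pull-back of $L_a$ from
$\M{I\cup a}$, that is, $L_a(-D)$. On this kernel $\phi$ is the canonical
inclusion into $L_a$, because over the open stratum both maps are the identity
of the cotangent line at $a$. Hence $\phi$ is injective, with cokernel
$L_a|_D\cong\cO_D$. By Hilbert's Theorem 90 the cokernel is also trivial over
$\R$. It follows that $w(\R\cF)=(1+e(L_a))(1+\delta_{\{a,\bar a\}})$. Finally,
$e(L_a)\,\delta_{\{a,\bar a\}}=0$ since $L_a|_D$ is trivial.
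\end{proof}

\subsection{The real expansion over partitions}

Let $P\subset I$ be an invariant two-element subset; such a subset always
exists. A partition $\lambda$ of $I\setminus P$ is invariant if $\sigma$
permutes its blocks. For such $\lambda$, put
\[
Y_\lambda=\iota_{\gamma(\lambda)*}\Big(1\times\prod_v\Lambda_v\Big),
\]
where $v$ runs over the orbits of non-central vertices of $\gamma(\lambda)$.
Note that $m_\lambda$ is odd exactly when all large blocks have even size.
Modulo $2$, it may therefore be computed with one weight $|B|-1$ for each orbit
of large blocks.

\begin{lem}\label{lem_rpart}
We have $\Lambda_I=\sum_\lambda m_\lambda Y_\lambda$, where $\lambda$ runs over
the invariant partitions of $I\setminus P$.
\end{lem}

\begin{proof}
Suppose first that $I\setminus P$ is a single orbit. If $|I|=3$, both sides are
$1$. If $|I|=4$, then $\cE_I$ is a line bundle of degree one on the projective
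line, and both sides are $1+[\mathrm{point}]$.

We proceed by induction on the number of labels, and add an orbit
$\{a,\bar a\}$. By Lemma \ref{lem_forget}, we have to compute
$\sum m_\lambda\,\rho\cdot\pi^*Y_\lambda$. By the induction hypothesis and Lemma
\ref{lem_cpart}, each factor of $Y_\lambda$ is a sum of closed strata. When we
pull these back by \eqref{eq_pull}, the non-invariant trees come in conjugate
pairs and contribute zero. Therefore $\pi^*Y_\lambda$ is obtained by attaching
$a$ to a vertex $v$ and $\bar a$ to $\bar v$ in all possible ways, and pulling
back the factor at $v$.

\smallskip\noindent{\bf Case I.} \emph{The label $a$ is real.}
Then $v$ is real. Steps (a), (b) and (c) in the proof of Lemma \ref{lem_cpart}
apply to invariant sets $B$ and their invariant partitions. One uses Lemma
\ref{lem_forget} in (a), and Lemma \ref{lem_psi}(i) in (c). The pair $\{a,*\}$
in (c) is invariant, so the induction hypothesis is available.

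\smallskip\noindent{\bf Case II.} \emph{The labels $a$ and $\bar a$ are
distinct.}

(a) Let $v$ be the vertex of a large block $B=\bar B$. By Lemma
\ref{lem_forget} on this factor, we obtain the block $B\cup\{a,\bar a\}$. Its
weight $|B|-1\equiv|B|+1$ is the correct one modulo $2$.

(b) Let $v$ be the vertex of a large block $B\neq\bar B$. The stratum is
disjoint from $D_{\{a,\bar a\}}$, so $\rho$ restricts to the class $1+\psi_a$ of
the complex factor $\M{(B\cup a)^*}$. By \eqref{eq_forget}, we obtain the pair
of blocks $B\cup a$, $\bar B\cup\bar a$ with weight $|B|-1$.

(c) Let $v$ be the central vertex. The summand $1$ of $\rho$ gives the blocks
$\{a\}$ and $\{\bar a\}$. The summand $\delta_{\{a,\bar a\}}$ gives the block
$\{a,\bar a\}$. Both have the correct coefficients. Expand the summand $e(L_a)$
by Lemma \ref{lem_psi}(ii) on the central factor. In each term, $a$ and a
non-empty set of blocks, whose union $B$ is disjoint from $\bar B$, have moved
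to a new vertex. Their conjugates have moved to the conjugate vertex. Fix $B$
and the blocks outside $B\cup\bar B$, and sum over all partitions of $B$. Lemma
\ref{lem_cpart} for the pair $\{a,*\}$ gives the blocks $B\cup a$,
$\bar B\cup\bar a$ with weight $1$. Together with (b), their weight is $|B|$, as
required.

The only invariant partitions which have not occurred are those with a block
$\{r,a,\bar a\}$, where $r$ is a real label. Their coefficient is even.
\end{proof}

\subsection{Admissible trees}

Let $I$ be linearly ordered, with first elements $i_1<i_2<\cdots$. For an edge
$e$ of an $I$-tree, let $S_e$ be the set of tails which $e$ separates from
$i_1$. Let $v_e$ be the end of $e$ on the side of $S_e$.

\begin{defn}
An $I$-tree is \emph{admissible} if
\begin{itemize}
\item the tails $i_1$ and $i_2$ are attached to the same vertex, and
\item for every edge $e$, the number $|S_e|$ is even and the least element of
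$S_e$ is attached to $v_e$.
\end{itemize}
An order on a set with an involution is \emph{adapted} if the fixed elements
come first and any two conjugate elements are consecutive.
\end{defn}

In particular, the one-vertex tree is admissible.

\begin{prop}\label{prop_adm}
(i) For any order on $I$, we have $c(\cE_I)\equiv\sum[\Db{\gamma}]$ modulo $2$,
where $\gamma$ runs over the admissible trees.

(ii) For any adapted order on $I$, we have $\Lambda_I=\sum[\RD{\gamma}]$, where
$\gamma$ runs over the invariant admissible trees.
\end{prop}

\begin{proof}
Order each set $B^*$ by placing $*$ before the elements of $B$. An admissible
$I$-tree is then the same as a partition of $I\setminus\{i_1,i_2\}$ whose large
blocks have even size, together with an admissible $B^*$-tree for each large
block $B$. So (i) follows by induction from Lemma \ref{lem_cpart} with
$P=\{i_1,i_2\}$.

(ii) If $B=\bar B$, the order on $B^*$ is adapted. If $B\cap\bar B=\emptyset$,
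then $\sigma:B\to\bar B$ preserves the order. When $l\neq1$, the pair
$P=\{i_1,i_2\}$ is invariant, and the claim follows by induction from Lemma
\ref{lem_rpart} and (i).

When $l=1$, take $P=\{i_2,i_3\}$. In an invariant partition, the block
containing $i_1$ is invariant and has odd size. Hence this block is $\{i_1\}$ in
every term with odd coefficient, and the central vertex carries $i_1,i_2,i_3$.
On the other hand, in an invariant admissible tree the vertex carrying $i_1$ and
$i_2$ is real, so it also carries $i_3=\bar i_2$. The same induction therefore
applies.
\end{proof}

\subsection{The total Stiefel--Whitney class}

For each invariant tree $\tau$, choose an order on every set $F_\tau(v)$. We
require it to be adapted when $v$ is real. When $v\neq\bar v$, we require
$\sigma:F_\tau(v)\to F_\tau(\bar v)$ to preserve the orders. The choice is
otherwise arbitrary.

\begin{thm}\label{thm_cycle}
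For all $k,l$ with $2k+l\ge3$ and all $i$, the Poincar\'e dual of the $i$-th
Stiefel--Whitney class of $\RM{(2k,l)}$ is
\[
[w_i]=\sum_{(\gamma,\tau)}[\RD{\gamma}]\mod 2 .
\]
The sum runs over all pairs of invariant trees $\gamma\le\tau$ such that
$\gamma$ has $i$ edges and $\gamma_v$ is admissible for every $v\in V_\tau$.
\end{thm}

\begin{proof}
Insert Proposition \ref{prop_adm} into Lemma \ref{lem_sum}, using (ii) at the
real vertices and (i) at the pairs of conjugate vertices. To give an invariant
tree $\gamma\le\tau$ is to give an invariant $F_\tau(v)$-tree for each real
vertex and an arbitrary $F_\tau(v)$-tree for one vertex of each conjugate pair.
The map $\iota_\tau$ sends the product of the corresponding strata
diffeomorphically onto $\RD{\gamma}$.
\end{proof}

\subsubsection{Examples}
\label{sec_examples}

(i) Let $i=1$. The pairs with $\gamma=\tau$ give all real boundary divisors. The
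pairs in which $\tau$ has one vertex cancel those $D_S$ for which $|S|$ is even
and $i_1,i_2\notin S$. If $l=0$, the remaining divisors are those with
$\bar S=I\setminus S$. Their real parts consist of the curves whose only real
point is a node, and they bound the region of curves without real points. Thus
$w_1=0$ for $l=0$, as in \cite{ce}.

(ii) An admissible trivalent tree has three or four tails, and there is exactly
one of each size. Hence $\int w_{n-3}$ is the parity of the number of invariant
trees all of whose valencies are $3$ or $4$. There are $25$ such trees for
$\RM{(0,5)}$, and $5$ for $\RM{(4,1)}$.

\section{Vanishing of the Stiefel--Whitney classes}
\label{sec_vanish}

To decide whether the cycles of Theorem \ref{thm_cycle} are homologous to zero,
we evaluate $w_i$ on the strata of dimension $i$.

\subsection{Contributions of the vertices}

For $p\ge0$ and $0\le r\le p+3$, put
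\[
N_p(r)=\int_{\M{p+3}}c(T\M{p+3})\,\psi_1\cdots\psi_r\mod 2 .
\]

\begin{lem}\label{lem_vertex}
(i) $N_p(0)=1$ if and only if $p$ is even.

(ii) $N_p(1)=1$ if and only if $p=1$ or $p\equiv2\pmod4$.

(iii) $N_p(r)=0$ for $r\ge2$.
\end{lem}

\begin{proof}
All three statements are clear for $p=0$. Let $p\ge1$.

(i) By \eqref{eq_deg}, $N_p(0)$ is the parity of the Euler characteristic of
both $\M{p+3}$ and $\RM{(0,p+3)}$. So it vanishes for odd $p$. Let $p$ be even
and $m=p+2$. A curve with $j$ nodes has Euler characteristic $2+j$, whence
\[
\chi(\M{m+1})=2\chi(\M{m})+\sum_D\chi(D),
\]
with $D$ running over the boundary divisors of $\M{m}$. By induction,
$\chi(D_S)$ is odd exactly when $|S|$ is even. There are $2^{m-2}-1$ such
divisors, an odd number.

(ii) By \eqref{eq_psi} and \eqref{eq_normal},
\begin{gather*}
N_p(1)=\sum_{j=1}^p\binom pj\,h(j-1,p-j),\\
h(s,t)=N_s(0)N_t(0)+N_s(1)N_t(0)+N_s(0)N_t(1).
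\end{gather*}
We use induction on $p$. If $p$ is even, then $s+t=p-1$ is odd, and $h(s,t)=1$
exactly when $s=1$ or $t=1$. This gives
$N_p(1)=\binom p2+\binom p{p-1}\equiv p/2$. If $p$ is odd, then $h(s,t)=0$ for
odd $s,t$, and $h(s,t)=1+s/2+t/2=(p+1)/2$ for even $s,t$. This gives
$N_p(1)=2^{p-1}(p+1)/2$, which is odd only for $p=1$.

(iii) Use the real structure given by the transposition of the labels $1$ and
$2$. The integrand is then a real cycle class, with the factor
$\psi_1\psi_2=c_2(L_1\oplus L_2)$. The image of this factor under $\cl$ is
$e(L_1)$. It vanishes by Lemma \ref{lem_psi}(ii), since no set $S\ni1$ with
$|S|\ge2$ is disjoint from $\bar S$. Now apply \eqref{eq_deg}.
\end{proof}

\subsection{Values on the strata}

\begin{defn}
A \emph{marking} of a tree is a set of flags, none of which is a tail, such that
\begin{itemize}
\item each edge and each vertex has at most one marked flag;
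\item a vertex without a marked flag has odd valency;
\item a vertex $v$ with a marked flag has $|v|=4$ or $|v|\equiv1\pmod4$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop_value}
Let $\gamma$ be an invariant tree with $\dim\RD{\gamma}=i$. Then
$\langle w_i,[\RD{\gamma}]\rangle$ is the parity of the number of markings of
$\gamma$. All markings are counted, whether invariant or not.
\end{prop}

\begin{proof}
By \eqref{eq_deg} and \eqref{eq_normal}, the value is the parity of
\[
\int_{\Db{\gamma}}\ \prod_{v\in V_\gamma}c(T\M{F_\gamma(v)})
\prod_{\{f,f'\}\in E_\gamma}(1+\psi_f+\psi_{f'}).
\]
Expand the second product, and apply Lemma \ref{lem_vertex} with $p=|v|-3$ at
each vertex.
\end{proof}

\begin{rem}
Some care is needed in comparing with the list of trees printed in
\cite[Theorem 5.7(i)]{ce}. For $\RM{(0,6)}$ it gives the cycle of \cite{ak},
taken with respect to the labels $1,5,6$, plus the extra term
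$\delta_{\{1,5\}}$. Consider a one-dimensional stratum whose four-valent vertex
carries $1,5,6$. The value of $w_1$ on it is $1$, and so are the values of the
cycle of \cite{ak} and of $\delta_{\{1,5\}}$. The extra term should therefore be
omitted. We do not use that list.
\end{rem}

\subsection{The vanishing theorem}

\begin{thm}\label{thm_vanish}
Let $n=2k+l\ge3$ and $0\le i\le n-3$. The class $w_i(\RM{(2k,l)})$ vanishes if
and only if one of the following holds:
\begin{itemize}
\item[(a)] $n$ is even and $i=n-3$;
\item[(b)] $n\equiv2\pmod4$ and $i=n-4$;
\item[(c)] $l=0$ and $i=1$;
\item[(d)] $l=0$, $n\equiv2\pmod4$ and $i=n-5$.
\end{itemize}
In every other case, $w_i$ is non-zero on some closed stratum.
\end{thm}

\begin{proof}
Put $d=n-3$. We begin with the vanishing statements. In case (a), $w_i$ is the
top class of a closed manifold of odd dimension. Case (c) was shown in
\ref{sec_examples}(i).

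For $l=0$, cases (b) and (d) are instances of a theorem of Massey \cite{ma} on
orientable manifolds of dimension $d\equiv3\pmod4$. Indeed, the Wu class $v_j$
of such a manifold vanishes if $j$ is odd or $j>d/2$, hence for all $j>(d-3)/2$.
So $w=Sq(v)$ vanishes in degrees above $d-3$.

It remains to prove (b) for $l\ge1$. By Lemma \ref{lem_h1} and Poincar\'e
duality, it suffices to show that $w_{d-1}$ is zero on every stratum of
codimension one. The two valencies of a one-edge tree add up to
$n+2\equiv0\pmod4$. If they are even, there is no marking, since both vertices
would need a marked flag. If they are odd, they are congruent to $1$ and $3$
modulo $4$, and there are two markings. Proposition \ref{prop_value} gives the
claim.

Now suppose that none of (a)--(d) holds, and put $s=d-i$. We construct an
invariant tree with $s$ edges and an odd number of markings. Three observations
will be used.

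First, $I$ can be divided into invariant subsets of prescribed sizes with sum
$n$, provided that at most $l$ of the sizes are odd. Since $l\equiv n\pmod2$,
this holds when at most one size is odd. For $l\ge1$ it also holds when two
sizes are odd.

Secondly, by a \emph{branch} on a set $S$ of at least two labels we mean a
subtree with tails $S$ and trivalent vertices, attached to the rest of the tree
by one edge. It contributes $|S|-1$ edges, and its vertices are never marked. An
invariant set $S$ carries an invariant branch: first join the two labels of each
conjugate pair, and then join the orbits one after another.

Thirdly, to \emph{triple} a tail is to replace it by an edge ending in a new
vertex with three tails. Every marking must contain the flag of this edge at the
new vertex. So tripling does not change the number of markings. It increases
both the dimension and the number of edges by one.

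\smallskip\noindent{\bf Case I.} \emph{Either $i$ is even and $s=0$, or
$i\equiv0\pmod4$.}
For $s=0$, take the one-vertex tree. Otherwise take a vertex with $i+2$ tails
and an invariant branch on the other $s+1$ labels. Only the empty marking
exists.

\smallskip\noindent{\bf Case II.} \emph{$i\equiv3\pmod4$, and either $s=2$ or
$l=0$.}
For $s=2$, take a chain of three real vertices with $4$, $2$ and $i-1$ tails.
Their valencies are $5$, $4$ and $i$. The last vertex is never marked. The
middle one must be marked on one of its two edges. If it is marked on the first
edge, the first vertex is unmarked. If it is marked on the second, the first
vertex may be marked or not. There are thus three markings. If $l=0$ and
$s\neq2$, then $s\ge4$ is even. Replace two conjugate tails of the last vertex
by conjugate branches on $s/2$ labels each. The markings are unchanged.

\smallskip\noindent{\bf Case III.} \emph{$l\ge1$, $i\equiv2\pmod4$ and $s>0$.}
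Since (b) is excluded, $s\ge2$. Take a vertex with $i+1$ tails and two invariant
branches, on $2$ and on $s$ labels. Its valency is $i+3\equiv1\pmod 4$, and
there are three markings.

\smallskip\noindent{\bf Case IV.} \emph{$l\ge1$ and $i$ is odd.}
Since (a) is excluded, $s\ge1$. The set $I$ contains an invariant three-element
subset. Replace it by one real label. Unless $i\equiv3\pmod4$ and $s=2$, which
is Case II, Cases I and III give a tree for the smaller set and the pair
$(i-1,s-1)$. Triple the tail of the new label.

\smallskip\noindent{\bf Case V.} \emph{$l=0$, and $i\equiv1$ or $2\pmod4$.}
Here $i+s$ is odd. If $i\equiv2$, then $s\ge3$, since (b) is excluded. If
$i\equiv1$, then $i\ge5$ and $s\ge4$, since (a), (c) and (d) are excluded. So
Case I or II gives a tree with $k-2$ pairs of conjugate tails for the pair
$(i-2,s-2)$. Triple two conjugate tails.
\end{proof}

\subsection{Pin structures and vector fields}

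\begin{cor}
If $2k+l\ge7$, then $\RM{(2k,l)}$ admits neither a $\mathrm{Pin}^+$ nor a
$\mathrm{Pin}^-$ structure. It admits a spin structure if and only if $2k+l\le4$
or $(2k,l)=(6,0)$.
\end{cor}

\begin{proof}
The obstructions to the two kinds of pin structure are $w_2$ and $w_2+w_1^2$. In
view of Theorem \ref{thm_vanish}, we only have to show that $w_2+w_1^2\neq0$ for
$n\ge7$. Choose two disjoint triples of labels which are conjugate if $k\ge3$,
and both invariant if $k\le2$. Place each triple on a four-valent vertex. Join
these two vertices to a trivalent vertex whose third flag is the remaining tail,
or leads to an invariant branch on the remaining labels. This tree has one
marking, so $w_2$ takes the value $1$ on its stratum. The complex stratum is
$\C\mathbb P^1\times\C\mathbb P^1$, on which the square of every divisor class
is even. So $w_1^2$ takes the value $0$, by \eqref{eq_deg}.
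\end{proof}

\begin{cor}\label{cor_span}
The maximal number of everywhere linearly independent vector fields on
$\RM{(2k,l)}$ is
\[
\begin{cases}
0&\text{if $n$ is odd},\\
1&\text{if } n\equiv0\pmod4,\\
2&\text{if } n\equiv2\pmod4 \text{ and } l>0,\\
3&\text{if } n\equiv2\pmod4 \text{ and } l=0.
\end{cases}
\]
\end{cor}

\begin{proof}
Put $d=n-3$. If $w_i\neq0$, there are at most $d-i$ independent fields. So
Theorem \ref{thm_vanish} gives the upper bounds. A closed manifold of odd
dimension has a nowhere vanishing field. By a theorem of Dupont \cite{du}, a
closed orientable manifold of dimension $d\equiv3\pmod4$ has three independent
fields. It remains to find two fields when $d\equiv3\pmod4$ and $l>0$. In this
case $w_{d-1}=0$.

If $d=3$, the tangent bundle is the sum of its determinant and a trivial plane
bundle, because bundles of rank three on a three-dimensional complex are
classified by $w_1$ and $w_2$.

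Let $d\ge7$. We first show that $w_1^2\neq0$. The tree of Case III with $i=2$
has the complex stratum $\M{5}$, and $c_1(\M{n})$ restricts to
$c_1(\M{5})-\psi_1-\psi_2$ on it. The square of this class is congruent to
$5+1+1$ modulo $2$.

The rest is the classical obstruction argument; see \cite{th}. The fiber of
$BO(d-2)\to BO(d)$ is $(d-3)$-connected. Its homotopy groups in degrees $d-2$
and $d-1$ are $\Z/2$, with Postnikov invariant $Sq^2$. The first obstruction to
two fields is $w_{d-1}=0$. The second and last one lies in $H^d$, and it is
associated with the Wu relation $(Sq^2+w_2)w_{d-1}=0$ in $H^*(BO(d))$. Changing
the first lift by $x\in H^{d-2}$ therefore changes it by
\[
Sq^2x+w_2x=(v_2+w_2)x=w_1^2x .
\]
The manifold is connected and $w_1^2\ne0$. By Poincar\'e duality, a suitable $x$
removes the obstruction.
\end{proof}

\section{The cobordism class of $\RM{(2k,l)}$}
\label{sec_cob}

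We recall the results of Thom \cite{to}. A closed manifold bounds if and only if
all its Stiefel--Whitney numbers vanish. The unoriented cobordism ring
$\mathfrak N_*$ is a polynomial algebra over $\Z/2$, with one generator in each
positive dimension $d$ which is not of the form $2^j-1$. A $d$-manifold can be
taken as this generator if and only if its number $s_d$, defined by the $d$-th
power sum of the Stiefel--Whitney roots, is non-zero.

By \eqref{eq_deg}, the Stiefel--Whitney numbers of $\RM{(2k,l)}$ are the Chern
numbers of $\M{n}$ modulo $2$. In particular, the cobordism class depends only
on $n$; this general fact about real parts goes back to Conner and Floyd
\cite{cf}. For any given $n$, the Chern numbers can be found from the recursions
of \cite{eb1,eb2}. We prove directly the two statements that we need for all
$n$.

\subsection{The Milnor number}

\begin{lem}\label{lem_milnor}
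For $n\ge4$, the $(n-3)$-th power sum of the Chern roots of the cotangent bundle
satisfies
\[
\int_{\M{n}}s_{n-3}(\Omega^1)=1-\frac12\binom{2n-4}{n-2}.
\]
This number is odd if and only if $n-2$ is not a power of two.
\end{lem}

\begin{proof}
Put $d=n-3$. The class $s_d$ is additive. By \eqref{eq_forget}, the term $\cE_I$
of \eqref{eq_res} contributes $\int\psi_n^d=1$, since $\M{n-1}$ has dimension
$d-1$. By \eqref{eq_normal}, the divisor $D_S$ contributes
\[
\int(-D_S)^d=-\int_{D_S}(\psi_f+\psi_{f'})^{n-4}=-\binom{n-4}{|S|-2}.
\]
Each divisor corresponds to two subsets $S$, and
$\sum_j\binom nj\binom{n-4}{j-2}=\binom{2n-4}{n-2}$. This proves the formula.
The last statement holds because the exponent of $2$ in $\binom{2m}{m}$ is the
number of ones in the binary expansion of $m$.
\end{proof}

\subsection{Chern numbers of the universal curve}

\begin{lem}\label{lem_even}
If $n=2^j+2$ with $j\ge1$, then all Chern numbers of $\M{n}$ are even.
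\end{lem}

\begin{proof}
We use cohomology with coefficients in $\Z/2[q_1,q_2,\dots]$. Let $Q$ be the
multiplicative characteristic class defined by the series
$Q(x)=1+q_1x+q_2x^2+\cdots$. It takes the same value on a bundle and on its
dual. We must show that $\int Q(T\M{n})=0$. Define power series $\Phi$ and
$\Psi$ by
\[
\frac{Q(x)Q(y)}{Q(x+y)}=1+xy\,\Phi(x,y),\qquad
Q(x)-Q(y)=(x-y)\Psi(x,y).
\]

Put $m=n-1$, use the labels $0,1,\dots,m$, and let $\pi:\M{n}\to\M{m}$ forget
the label $0$. Below, $S$ runs over the subsets of $\{2,\dots,m\}$ with
$2\le|S|\le m-2$. These index the boundary divisors of $\M{m}$. The boundary
divisors of $\M{n}$ are
\[
A_S=D_S,\qquad B_S=D_{S\cup0},\qquad C_b=D_{\{0,b\}}\quad(1\le b\le m),
\]
and $\pi^*D_S=A_S+B_S$. By \eqref{eq_res} and \eqref{eq_forget},
\[
Q(T\M{n})=\pi^*Q(T\M{m})\cdot Q(\psi_0)\prod_bQ(C_b)\cdot
\prod_S\frac{Q(A_S)Q(B_S)}{Q(A_S+B_S)} .
\]
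The product of any two of the classes $\psi_0,C_1,\dots,C_m$ is zero. So the
middle factor is $Q(K)$, where $K=\psi_0+\sum_bC_b$. The loci $A_S\cap B_S$ are
the components of the locus of nodes of the universal curve, and they are
pairwise disjoint. So the last factor is $1+\sum_SA_SB_S\Phi(A_S,B_S)$.

Apply \eqref{eq_psi} to $\psi_0$ with $P=\{1,2\}$, and to $\psi_1$ with
$P=\{0,2\}$. We find that $\psi_0+\psi_1=\sum_{b\ge2}C_b+\sum_SB_S$. Since
$\psi_1=\pi^*\psi_1+C_1$, it follows that $K=\pi^*\psi_1+\sum_SB_S$ modulo $2$.
Hence
\[
Q(K)=\pi^*Q(\psi_1)+\sum_SB_S\,\Psi(K,\pi^*\psi_1).
\]
A class pulled back from $\M{m}$ has integral zero over $\M{n}$. Therefore
\[
\int_{\M{n}}Q(T\M{n})=\sum_S\int_{B_S}\pi^*Q(T\M{m})
\Big(\Psi(K,\pi^*\psi_1)+Q(K)\,A_S\,\Phi(A_S,B_S)\Big).
\]
By the symmetry in the labels $2,\dots,m$, the term of $S$ depends only on
$|S|$. Since $m-1=2^j$, the number of sets $S$ of size $t$ is $\binom{2^j}{t}$,
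where $2\le t\le2^j-1$. All these numbers are even.
\end{proof}

\subsection{Generators of the cobordism ring}

\begin{thm}\label{thm_cob}
Let $n=2k+l\ge4$.

(i) If $n-2$ is a power of two, then $\RM{(2k,l)}$ is a boundary.

(ii) Otherwise, the class of $\RM{(2k,l)}$ in $\mathfrak N_{n-3}$ is
indecomposable, and in particular non-zero.

Consequently, if one pair $(k,l)$ is chosen for each $n$ in (ii), the manifolds
$\RM{(2k,l)}$ form a system of polynomial generators of $\mathfrak N_*$.
\end{thm}

\begin{proof}
By \eqref{eq_deg} and the results of Thom, (i) follows from Lemma
\ref{lem_even}, and (ii) follows from Lemma \ref{lem_milnor}. The dimensions
$n-3$ occurring in (ii) are exactly the positive integers which are not of the
form $2^j-1$.
\end{proof}

\begin{cor}
The orientable manifold $\RM{(2k,0)}$ bounds an oriented manifold if and only if
$k-1\in\{1,2,4,8,\dots\}$.
\end{cor}

\begin{proof}
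By Wall \cite{wa}, an oriented manifold is an oriented boundary if and only if
its Pontryagin and Stiefel--Whitney numbers vanish. There are no Pontryagin
numbers in odd dimensions.
\end{proof}

\subsubsection{Examples}
The moduli spaces with $n=5,7,8,9$ give the generators of $\mathfrak N_*$ in
dimensions $2,4,5,6$. In particular, $\RM{(8,0)}$ is an oriented five-manifold
with $w_2w_3\neq0$. The seven-dimensional moduli spaces, for which $n=10$, are
boundaries, although $\mathfrak N_7\neq0$.

\begin{thebibliography}{99}

\bibitem{al} P. Aluffi, \emph{Differential forms with logarithmic poles and
Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci.
Paris S\'er. I Math. 329 (1999).

\bibitem{ak} N. Ya. Amburg, E. M. Kreines, \emph{Computation of the first
Stiefel--Whitney class for the variety $\overline{\mathcal M_{0,n}^{\R}}$},
arXiv:1410.4372.

\bibitem{acg} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of
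algebraic curves, Volume II}, Springer, 2011.

\bibitem{bi} G. Bini, \emph{Chern classes of the moduli stack of curves}, Math.
Res. Lett. 12 (2005).

\bibitem{bh} A. Borel, A. Haefliger, \emph{La classe d'homologie fondamentale
d'un espace analytique}, Bull. Soc. Math. France 89 (1961).

\bibitem{ce} \"O. Ceyhan, \emph{On moduli of pointed real curves of genus zero},
arXiv:math/0207058.

\bibitem{cgz} X. Chen, P. Georgieva, A. Zinger, \emph{The cohomology ring of the
Deligne--Mumford moduli space of real rational curves with conjugate marked
points}, arXiv:2305.08798.

\bibitem{cf} P. E. Conner, E. E. Floyd, \emph{Differentiable periodic maps},
Springer, 1964.

\bibitem{dk} A. Degtyarev, V. Kharlamov, \emph{Topological properties of real
algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55
(2000).

\bibitem{du} J. L. Dupont, \emph{$K$-theory obstructions to the existence of
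vector fields}, Acta Math. 133 (1974).

\bibitem{eb1} B. Ellis-Bloor, \emph{Cobordism-valued intersection theory on
$\overline{\mathcal M}_{0,n}$}, arXiv:2603.03829.

\bibitem{eb2} B. Ellis-Bloor, \emph{Localization, cobordism, and twisted
$\chi_y$-genera of $\overline{\mathcal M}_{0,n}$}, arXiv:2610.37628.

\bibitem{ehkr} P. Etingof, A. Henriques, J. Kamnitzer, E. Rains, \emph{The
cohomology ring of the real locus of the moduli space of stable curves of genus
$0$ with marked points}, Ann. of Math. 171 (2010).

\bibitem{fy} E. M. Feichtner, S. Yuzvinsky, \emph{Chow rings of toric varieties
defined by atomic lattices}, Invent. Math. 155 (2004).

\bibitem{gz} P. Georgieva, A. Zinger, \emph{Real Gromov--Witten theory in all
genera and real enumerative geometry: construction}, Ann. of Math. 188 (2018).

\bibitem{ggl} M. Gillespie, S. T. Griffin, J. Levinson, \emph{Degenerations and
multiplicity-free formulas for products of $\psi$ and $\omega$ classes on
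$\overline M_{0,n}$}, arXiv:2201.07416.

\bibitem{gp} M. Goresky, W. Pardon, \emph{Chern classes of modular varieties},
arXiv:math/9804117.

\bibitem{hwxz} J. Hornbostel, M. Wendt, H. Xie, M. Zibrowius, \emph{The real
cycle class map}, Ann. K-Theory 6 (2021).

\bibitem{ke} S. Keel, \emph{Intersection theory of moduli space of stable
$n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem{kn} F. F. Knudsen, \emph{The projectivity of the moduli space of stable
curves, II}, Math. Scand. 52 (1983).

\bibitem{ma} W. S. Massey, \emph{On the Stiefel--Whitney classes of a manifold},
Amer. J. Math. 82 (1960).

\bibitem{pu} N. Puignau, \emph{Premi\`ere classe de Stiefel--Whitney des espaces
d'applications stables r\'eelles en genre z\'ero vers une surface convexe},
arXiv:0710.2821.

\bibitem{to} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. 28 (1954).

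\bibitem{th} E. Thomas, \emph{Vector fields on manifolds}, Bull. Amer. Math.
Soc. 75 (1969).

\bibitem{wa} C. T. C. Wall, \emph{Determination of the cobordism ring}, Ann. of
Math. 72 (1960).

\bibitem{yu} S. Yuzvinsky, \emph{Cohomology bases for the De Concini--Procesi
models of hyperplane arrangements and sums over trees}, Invent. Math. 127
(1997).

\end{thebibliography}

\end{document}
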